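\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}{\mathcal O}
\newcommand{\T}{\mathcal T_\Delta}
\newcommand{\eps}{\varepsilon_\Delta}

\title{Convergence and divergence of the Wold approximation for high-frequency sampled continuous-time moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a continuous-time moving average (CMA) process with kernel $g$ is sampled at spacing $\Delta$, its rescaled Wold coefficients define a step function $g^\Delta$. Brockwell, Ferrazzano and Kl\"uppelberg proved that $g^\Delta\to g$ pointwise for CARMA processes and conjectured the same for all minimum-phase kernels. We prove uniform convergence on $[a',\infty)$, $a'>a$, for every minimum-phase kernel which agrees on $(a,\infty)$ with a function having an integrable Fourier transform. This covers the gamma, FICARMA, von K\'arm\'an and Kaimal models. For regularly varying spectral densities and smooth kernels we show that the leading error is a time shift depending only on the tail index. The full conjecture is false: there are positive, exponentially decaying minimum-phase kernels in $C^\infty(0,\infty)$ for which $g^\Delta(t)$ is unbounded at every $t>0$. For spectral tails $|\omega|^{-\alpha}$, $1<\alpha\le2$, we find the exact threshold. A relative remainder $o(|\omega|^{-(2-\alpha)/4})$ gives convergence almost everywhere and at every continuity point, while a remainder $O(|\omega|^{-(2-\alpha)/4})$ permits divergence everywhere.
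\end{abstract}

\section{Introduction}

Let $L$ be a L\'evy process with $\mathbb EL_1=0$ and $\mathbb EL_1^2=1$, and let $g\ne0$ be a real square-integrable function which is causal, that is, zero on $(-\infty,0]$. The associated CMA process is
\begin{equation}\label{CMA}
Y_t=\int_{-\infty}^\infty g(t-s)\,dL_s,\qquad t\in\R .
\end{equation}
A driving process of variance $\sigma^2$ is accommodated by replacing $g$ with $\sigma g$. The sequence $Y^\Delta=\{Y_{n\Delta}\}_{n\in\Z}$ has a Wold representation
\[
Y_{n\Delta}=\sum_{j=0}^\infty\psi_j^\Delta Z^\Delta_{n-j},\qquad \psi_0^\Delta=1,\quad \{Z_n^\Delta\}\sim{\rm WN}(0,\sigma_\Delta^2),
\]
and our subject is the behaviour, as $\Delta\to0$, of the \emph{Wold approximation}
\begin{equation}\label{gdelta}
g^\Delta(t):=\frac{\sigma_\Delta}{\sqrt\Delta}\,\psi^\Delta_{\lfloor t/\Delta\rfloor},\qquad t\ge0 .
\end{equation}

Brockwell, Ferrazzano and Kl\"uppelberg \cite{BFK} based non-parametric estimators of $g$ on \eqref{gdelta} and applied them to turbulence data. Their Theorem 3.2 states that $g^\Delta\to g$ pointwise for causal invertible CARMA processes. Their Remark 3.3 conjectures that this holds whenever the Fourier transform of $g$ has no zeroes in the closed upper half-plane. The question matters for their application, since no CARMA spectrum has the tail $|\omega|^{-5/3}$ prescribed by Kolmogorov's law.

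Ferrazzano and Fuchs \cite{FF}, also for CARMA processes, showed that $L$ can be recovered from the innovations $Z^\Delta$. For low orders they also examined at which point of each grid cell the kernel is really being estimated. Earlier, in econometrics, Hansen and Sargent \cite{HS} and Marcet \cite{Mar} expressed the discrete innovations and Wold coefficients as weighted averages of their continuous-time counterparts, and Marcet studied mean-square approximation under fine sampling. That representation is our starting point, and we claim no priority for it or for mean-square convergence. We know of no earlier result on the pointwise conjecture beyond the CARMA class.

Section 2 gives the representation in the form we need. In Section 3 we prove uniform convergence for a non-parametric class of kernels which contains every example in \cite{BFK}. Section 4 identifies the first-order error. In Section 5 we disprove the general conjecture and locate the boundary between convergence and divergence for power-law spectra. The longer proofs are in the Appendix.

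The following notation is used. We write $\tilde h(z)=\int e^{izt}h(t)\,dt$ and $f=|\tilde g|^2$, so that $Y$ has spectral density $f/(2\pi)$. We put
\[
t_\Delta=\Delta\lfloor t/\Delta\rfloor,\qquad \Omega=2\pi/\Delta,\qquad I=[-\Omega/2,\Omega/2],\qquad \Lambda(v)=\min(|v|,v^2),
\]
\[
\Pi v(\omega)=\sum_{k\in\Z}v(\omega+k\Omega),\qquad
P_yv=\frac1\pi\int_\R\frac{y\,v(\omega)}{y^2+\omega^2}\,d\omega,\qquad
\|h\|_{(a)}^2=\int_a^\infty(h^2+h'^2),
\]
the last for $h$ locally absolutely continuous on $(a,\infty)$. Note that $\Lambda(v_1+v_2)\le4\Lambda(v_1)+4\Lambda(v_2)$. The letters $C,c$ denote positive constants which may change from line to line.

\section{The sampled sequence $Y^\Delta$ for an arbitrary CMA process}

We use standard facts about Hardy spaces (\cite{Gar}, Chapter II). For an even function $m\ge0$ with $P_1|\log m|<\infty$, define
\begin{equation}\label{outer}
\Out[m](z)=\exp\Big\{\frac1{2\pi i}\int_\R\frac{z\log m(x)}{x^2-z^2}\,dx\Big\},\qquad \Im z>0 .
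\end{equation}
By an \emph{outer function} we always mean one of this normalized form. Its boundary values satisfy $|\Out[m]|^2=m$ a.e., and $\Out[m](iy)=\exp(\frac12P_y\log m)$. Products and quotients of outer functions are outer. If $P_1m<\infty$, then $\Out[m](iy)=P_y\Out[m]$. If $m\in L^1$, then $\Out[m]$ is the Fourier transform of a real causal $L^2$ function. If $m$ has period $\Omega$ and $\log m$ has Fourier coefficients $a_k$, then
\begin{equation}\label{periodic}
\Out[m](z)=\exp\Big\{\frac{a_0}2+\sum_{k\ge1}a_ke^{ik\Delta z}\Big\}.
\end{equation}
Finally, every kernel in \eqref{CMA} satisfies the Paley--Wiener condition $P_1|\log f|<\infty$.

\begin{defn}\label{mp}
The kernel $g$ is \emph{minimum phase} if $\tilde g=\Out[f]$.
\end{defn}

The zero-free condition of \cite{BFK} does not distinguish $g$ from $-g$ or from a delayed copy of $g$, all of which have the same $g^\Delta$. Definition \ref{mp} removes this trivial ambiguity. The counterexamples in Section 5 satisfy both conditions.

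Our analytic tool is the next lemma. Estimates of this kind are familiar from work on the continuity of spectral factorization; see \cite{ESS}.

\begin{lem}\label{cont}
Let $y>0$.

(i) If $Q=\Out[e^v]$ and $P_1e^v<\infty$, then $P_y|Q-1|^2\le P_y(e^v-1-v)$.

(ii) If $A$ and $B$ are outer and $v=\log|A/B|^2$, then
\[
P_y\Big[\frac{|A-B|^2}{\max(|A|,|B|)^2}\Big]\le2P_y\Lambda(v).
\]
\end{lem}

\begin{proof}
(i) The left side equals $P_ye^v+1-2\exp(\frac12P_yv)$, and $e^x\ge1+x$.

(ii) Let $v_\pm$ be the positive and negative parts of $v$, and put $Q_\pm=\Out[e^{-v_\pm}]$. Then $AQ_+=BQ_-$, so $A-B=A(1-Q_+)-B(1-Q_-)$. Apply (i) to $Q_\pm$ and use $e^{-|v|}-1+|v|\le\Lambda(v)$.
\end{proof}

Let $F_\Delta=\Pi f$. The spectral density of $Y^\Delta$ at $x\in[-\pi,\pi]$ is $F_\Delta(x/\Delta)/(2\pi\Delta)$. Since $F_\Delta\ge f$, its logarithm is integrable over a period, so $Y^\Delta$ is purely non-deterministic. Define
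\[
\Phi_\Delta:=\Out[f/F_\Delta],\qquad \eps:=\tfrac12P_1\log(F_\Delta/f).
\]
As $\Pi|\Phi_\Delta|^2=1$, we have $|\Phi_\Delta|\le1$, and $\Phi_\Delta=\tilde\phi_\Delta$ for a real causal function $\phi_\Delta$ with $\|\phi_\Delta\|_2^2=1/\Delta$. For $h\in L^2$ put
\begin{equation}\label{T}
\T h(t):=\int_0^\infty h(t+s)\phi_\Delta(s)\,ds=\frac1{2\pi}\int_\R\tilde h(\omega)e^{-it\omega}\,\overline{\Phi_\Delta(\omega)}\,d\omega .
\end{equation}

\begin{thm}\label{rep}
If $g$ is minimum phase, then

(i) $g^\Delta(t)=\T g(t_\Delta)$ for all $t\ge0$;

(ii) $P_1|1-\Phi_\Delta|^2\le2\eps$, and $\eps\to0$ as $\Delta\to0$.
\end{thm}

\begin{proof}
(i) Let $G_\Delta(z)=\Delta\sum_{j\ge0}g^\Delta(j\Delta)e^{ij\Delta z}$. The Szeg\H o--Kolmogorov formula for the Wold coefficients, together with \eqref{periodic}, says that $G_\Delta=\Out[F_\Delta]$. Hence $\Phi_\Delta=\tilde g/G_\Delta$ and $\Pi(\tilde g\overline{\Phi_\Delta})=F_\Delta/\overline{G_\Delta}=G_\Delta$. Setting $g^\Delta=0$ on $(-\infty,0)$, we obtain for every $j\in\Z$
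\begin{equation}\label{allj}
\T g(j\Delta)=\frac1{2\pi}\int_IG_\Delta(\omega)e^{-ij\Delta\omega}\,d\omega=g^\Delta(j\Delta).
\end{equation}

(ii) The inequality follows from Lemma \ref{cont}(i). Put $A_\Delta=F_\Delta-f$. By dominated convergence,
\[
P_1A_\Delta=\frac1\pi\int_\R f(\omega)\sum_{k\ne0}\frac1{1+(\omega-k\Omega)^2}\,d\omega\to0 .
\]
For every $\rho>0$ we have $\log(F_\Delta/f)\le\log(1+\rho/f)+A_\Delta/\rho$. Thus $\limsup2\eps\le P_1\log(1+\rho/f)$. This bound tends to zero with $\rho$ because $P_1|\log f|<\infty$.
\end{proof}

\begin{cor}\label{L2}
For every kernel $g$, the functions $g^\Delta$ converge in $L^2$ to the minimum-phase kernel with the same spectral density. In particular, $g^\Delta\to g$ a.e.\ is possible only if $g$ is minimum phase.
\end{cor}

\begin{proof}
Since $g^\Delta$ depends only on $f$, we may take $g$ to be minimum phase. The Fourier transform of $g^\Delta$ is $(\tilde g/\Phi_\Delta)(e^{i\Delta\omega}-1)/(i\Delta\omega)$, which converges to $\tilde g$ locally in measure. Since also $\|g^\Delta\|_2^2=\mathbb EY_0^2=\|g\|_2^2$, the convergence holds in $L^2$.
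\end{proof}

\begin{rem}
Theorem \ref{rep} also extends the noise recovery theorem of \cite{FF} to all minimum-phase kernels, as anticipated in Remark 3.3(iv) there:
\[
\sum_{n=1}^{\lfloor t/\Delta\rfloor}\frac{\sqrt\Delta}{\sigma_\Delta}Z_n^\Delta\to L_t\quad\text{in mean square}.
\]
Indeed, by \eqref{allj} the unit-variance variable $\sqrt\Delta\int\phi_\Delta(n\Delta-s)\,dL_s$ has the same covariances with $Y^\Delta$ as $Z_n^\Delta/\sigma_\Delta$. The latter is therefore its projection on the span of $Y^\Delta$, and the two are equal because their variances agree. Under the isometry $\int h(-s)\,dL_s\mapsto\tilde h/\sqrt{2\pi}$, the sum corresponds to $\tilde h=\Phi_\Delta\cdot\Delta\sum_ne^{-in\Delta\omega}$. This converges locally in $L^2$ to $\int_0^te^{-is\omega}ds$, which corresponds to $L_t$. The variances $t_\Delta$ converge to $t$, and the claim follows.
\end{rem}

\section{The convergence of $g^\Delta(t)$ to $g(t)$ beyond CARMA processes}

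For the Ornstein--Uhlenbeck kernel $e^{\lambda t}$, the weight $\phi_\Delta$ is a multiple of $e^{\lambda s}\mathbf 1_{(0,\Delta)}(s)$, an ordinary approximate identity. In general we have no control of its sign or of its $L^1$ norm. However, its Fourier transform is bounded by one, and $\T g(t)$ involves only the values of $g$ to the right of $t$. A singularity of $g$ at the origin therefore does no harm.

\begin{thm}\label{main}
Let $g$ be minimum phase and let $a\ge0$.

(i) Suppose that $g$ agrees on $(a,\infty)$ with a continuous function $h\in L^2(\R)$ such that $\tilde h\in L^1$. Then $g^\Delta\to g$ uniformly on $[a',\infty)$ for every $a'>a$. If $a=0$, the convergence is uniform on $(0,\infty)$.

(ii) The hypothesis of (i) holds if $\|g\|_{(a)}<\infty$. In that case
\[
\sup_{t>a+\Delta}|g^\Delta(t)-g(t)|\le\big(\sqrt{2\eps}+\sqrt\Delta\big)\|g\|_{(a)} .
\]
\end{thm}

\begin{proof}
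(i) If $t_\Delta\ge a$, then $g^\Delta(t)=\T g(t_\Delta)=\T h(t_\Delta)$. By \eqref{T} and Fourier inversion,
\begin{equation}\label{wiener}
|\T h(t_\Delta)-h(t_\Delta)|\le\frac1{2\pi}\int_\R|\tilde h|\,|1-\Phi_\Delta| .
\end{equation}
The right side does not depend on $t$. It tends to zero because $|\Phi_\Delta|\le1$ and $\Phi_\Delta\to1$ locally in measure. Since $h$ is uniformly continuous, (i) follows.

(ii) The function $g(a+|\cdot-a|)$ and its derivative are in $L^2$, so its Fourier transform is integrable. Now let $h\in L^2$ be any function with $\|h\|_{(t)}<\infty$. Apply the argument for \eqref{wiener} at the point $t$ to the reflected function $h(t+|\cdot-t|)$. The Cauchy--Schwarz inequality with weight $1+\omega^2$ and Theorem \ref{rep}(ii) give
\begin{equation}\label{H1}
|\T h(t)-h(t+)|\le\sqrt{2\eps}\,\|h\|_{(t)} .
\end{equation}
Use this for $h=g$ at $t_\Delta$, and add the bound $|g(t)-g(t_\Delta)|\le\sqrt\Delta\,\|g\|_{(a)}$.
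\end{proof}

\begin{cor}\label{sqrtf}
If $g$ is minimum phase and $\int\sqrt f<\infty$, then $g^\Delta$ converges uniformly to the continuous version of $g$. This holds in particular if $f$ is regularly varying at infinity with index less than $-2$.
\end{cor}

\begin{proof}
Take $h=g$ and $a=0$ in Theorem \ref{main}(i).
\end{proof}

\begin{example}[CARMA and FICARMA processes]
The kernel of a causal invertible CARMA process has $\|g\|_{(0)}<\infty$. The convergence in Theorem 3.2 of \cite{BFK} is therefore uniform on $(0,\infty)$. Multiple autoregressive roots need no separate treatment, and moving average roots on the imaginary axis may also be allowed. Fractional integration of order $0<d<1/2$ multiplies $\tilde g$ by the outer function $(-iz)^{-d}$. The product is integrable, so Corollary \ref{sqrtf} covers FICARMA processes.
\end{example}

\begin{example}[The gamma kernel]
For $\nu>1/2$ let
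\begin{equation}\label{gamma}
g_0(t)=\frac{t^{\nu-1}e^{-t}}{\Gamma(\nu)}\mathbf 1_{(0,\infty)}(t),\qquad \tilde g_0(z)=(1-iz)^{-\nu}.
\end{equation}
This kernel is minimum phase, and $\|g_0\|_{(a)}<\infty$ for all $a>0$. Its Wold approximation thus converges uniformly on every $[a,\infty)$ with $a>0$. The same is true for any other exponential rate.
\end{example}

\begin{example}[The von K\'arm\'an and Kaimal spectra]
After multiplication by a constant, both spectra satisfy $f(\omega)=|\omega|^{-5/3}(1+O(|\omega|^{-1}))$. Let $g$ be the minimum-phase kernel, take $\nu=5/6$, and put $m=f/|\tilde g_0|^2$. Then $m-1-\log m\in L^1$. Multiplying the inequality in Lemma \ref{cont}(i) by $y$ and letting $y\to\infty$ shows that $\Out[m]-1\in L^2$. Hence $\tilde g-\tilde g_0=\tilde g_0(\Out[m]-1)\in L^1$, and Theorem \ref{main}(i) applies for every $a>0$.
\end{example}

\section{The bias of $g^\Delta$}

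For $\alpha>1$ define
\begin{equation}\label{W}
W(x)=\frac{|x|^{-\alpha}}{\sum_{k\in\Z}|x+2\pi k|^{-\alpha}},\qquad \Psi=\Out[W],\qquad
h_\alpha=\frac1{2\pi}\int_\R\frac{\log(1/W(x))}{x^2}\,dx .
\end{equation}
The integral is finite, since $1-W(x)=O(|x|^\alpha)$ at the origin, while the other singularities and the growth of $\log W$ are logarithmic. The next theorem, proved in the Appendix, shows that the $j$th rescaled Wold coefficient approximates $g$ at the point $(j+h_\alpha)\Delta$.

\begin{thm}\label{bias}
Let $g$ be minimum phase. Suppose that $1/f$ is locally bounded and that $f$ is regularly varying at infinity with index $-\alpha<-1$. Then, as $\Delta\to0$,

(i) $\eps\sim h_\alpha\Delta$;

(ii) if, for some $a\ge0$, $g$ has a locally absolutely continuous derivative on $(a,\infty)$ and $g''\in L^1(a,\infty)$, then
\[
\sup_{j:\ j\Delta\ge a}\big|g^\Delta(j\Delta)-g((j+h_\alpha)\Delta)\big|=o(\Delta).
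\]
\end{thm}

\begin{example}[The CARMA$(p,q)$ process]
Here $\alpha=2d$ with $d=p-q$, and we may take $a=0$. By Lemma \ref{Psi}, $\Psi(z)=((e^{iz}-1)/(iz))^d/S(z)$. For $d=1,2,3$ the function $|S(x)|^2$ equals $1$, $(2+\cos x)/3$ and $(33+26\cos x+\cos2x)/60$ respectively. Write $S(z)=\prod_{k<d}(1+\eta_ke^{iz})/(1+\eta_k)$ with $|\eta_k|<1$. Since $\log\Psi(iy)\sim-h_\alpha y$ as $y\downarrow0$, we get $h_{2d}=d/2-\sum_k\eta_k/(1+\eta_k)$. Thus
\[
h_2=\tfrac12,\qquad h_4=\tfrac16(3+\sqrt3)\approx0.789,\qquad h_6\approx1.158 .
\]
The value $(3+\sqrt3)/6$ was obtained in \cite{FF} by matching autocovariances. For $p-q=3$ the correct point lies outside the grid cell.
\end{example}

\begin{rem}
Theorem \ref{bias} settles, to first order, the choice of offset raised in the simulation study of \cite{BFK}; for the gamma kernels used there it is $h_{2\nu}$. It also gives $g^\Delta(t)-g(t)=O(\Delta)$ for $t>a$. For a sample of size $n$, the approximation error is therefore negligible on the scale $(n\Delta)^{-1/2}$ when $n\Delta^3\to0$. After the shift by $h_\alpha\Delta$ it suffices that $n\Delta^3$ be bounded.
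\end{rem}

\section{Convergence and divergence for power-law spectral densities}

Tails $|\omega|^{-\alpha}$ with $\alpha>2$ are covered by Corollary \ref{sqrtf}. In this section
\[
1<\alpha\le2,\qquad \nu=\frac\alpha2,\qquad \beta=\frac{2-\alpha}4,
\]
so that $1-\nu=2\beta$ and $0\le\beta<1/4$. The kernel $g_0$ is given by \eqref{gamma}. Both of the following theorems are proved in the Appendix. The first assumes no smoothness of $g$ or $f$.

\begin{thm}\label{pos}
Let $g$ be minimum phase, and suppose that for some $c_0>0$
\begin{equation}\label{littleo}
f(\omega)=c_0|\omega|^{-\alpha}\big(1+o(|\omega|^{-\beta})\big),\qquad|\omega|\to\infty .
\end{equation}
Then $g^\Delta(t)\to g(t)$ at every $t>0$ for which $y^{-1}\int_{-y}^y|g(t+x)-g(t)|^2dx\to0$ as $y\downarrow0$. In particular, this holds at almost every $t>0$ and at every continuity point $t>0$ of $g$.
\end{thm}

\begin{thm}\label{neg}
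Let $0\le b\le\beta$ and $0<\rho\le1/2$. There is a minimum-phase kernel $g\in C^\infty(0,\infty)$ such that

(i) $g=g_0$ on $(0,1/\rho]$, and $|g-g_0|\le\rho g_0$ everywhere;

(ii) $|\tilde g/\tilde g_0-1|\le\rho$ on the closed upper half-plane, and $f(\omega)=|\omega|^{-\alpha}(1+O(|\omega|^{-b}))$;

(iii) for every $t>0$,
\[
\liminf_{\Delta\to0}\Delta^{2(\beta-b)}\big(g^\Delta(t)-g(t)\big)<0<\limsup_{\Delta\to0}\Delta^{2(\beta-b)}\big(g^\Delta(t)-g(t)\big).
\]
\end{thm}

\begin{rem}
(i) These kernels satisfy all the standing assumptions of \cite{BFK}, yet $g^\Delta(t)$ converges for no $t>0$. The conjecture is therefore false. If $b<\beta$, then $g^\Delta(t)$ is unbounded above and below at every $t>0$.

(ii) Taking $b=\beta$ shows that $o$ cannot be replaced by $O$ in \eqref{littleo}. For Kolmogorov's exponent $\alpha=5/3$, the critical remainder is $|\omega|^{-1/12}$.

(iii) For $\alpha=2$ the counterexample is a small perturbation of the Ornstein--Uhlenbeck kernel with $\sqrt{f(\omega)}=O(1/|\omega|)$, so Corollary \ref{sqrtf} does not extend to this borderline. That kernel lies in the Sobolev space $H^s(\R)$ for every $s<1/2$, whereas Theorem \ref{main}(i) applies to $H^s$ for every $s>1/2$.
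\end{rem}

\begin{rem}
The mechanism is as follows. Far out in the tail of $g_0$ we place a small chirp, that is, an oscillation whose frequency increases linearly with time. Sampling confounds two of its frequencies which differ by $2\pi/\Delta$. This creates a false peak in $g^\Delta$ at the time lag separating those frequencies, and the peak moves as $\Delta$ varies. Chirps are the classical means of constructing regular functions with non-summable Fourier coefficients (\cite{Zyg}, Chapters V and VI). The proof here turns on their interaction with aliasing.
\end{rem}

\section{Conclusions}

The Wold approximation of a minimum-phase kernel always converges in mean square. Its pointwise behaviour depends on the regularity of the kernel to the right of the point in question. Mild regularity there gives uniform convergence, which justifies the approximation for the standard turbulence and long-memory models. Under the conditions of Theorem \ref{bias}, the leading error is removed by a time shift. Local smoothness and exponential decay alone are not sufficient, and for power-law spectra Theorems \ref{pos} and \ref{neg} give the exact threshold.

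All of these results concern the deterministic error $g^\Delta-g$. We have not treated the sampling error incurred in estimating $g^\Delta$.

\appendix
\section{Appendix}

\subsection*{Proof of Theorem \ref{bias}}

(i) Put $q_\Delta=\log(F_\Delta/f)\ge0$, so that
\begin{equation}\label{epsint}
\frac{\eps}\Delta=\frac1{2\pi}\int_\R\frac{q_\Delta(x/\Delta)}{\Delta^2+x^2}\,dx .
\end{equation}
Let $\kappa=(\alpha-1)/2$. By Potter's bounds (\cite{BGT}, Theorem 1.5.6) there is $K\ge1$ such that
\[
\tfrac12(x/y)^{-\alpha-\kappa}\le f(x)/f(y)\le2(x/y)^{-1-\kappa},\qquad x\ge y\ge K .
\]
Dominated convergence in the sum defining $F_\Delta$ gives $q_\Delta(x/\Delta)\to\log(1/W(x))$ for $x\notin2\pi\Z$, as in Theorem 6.2(a) of \cite{BFK}. For $\Omega\ge2K$ the same bounds give
\begin{equation}\label{alias}
F_\Delta-f\le Cf(\Omega/2)\le C\Delta^{1+\kappa}\quad\text{on }I .
\end{equation}

For $|\omega|\le K$ and $k\ne0$ it follows that
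\[
q_\Delta(\omega)\le C\Delta^{1+\kappa},\qquad q_\Delta(\omega+k\Omega)\le C\big(\log^+f(\omega)+\log|k\Omega|\big).
\]
The frequencies within distance $K$ of $\Omega\Z$ thus contribute $O(\Delta^{1+\kappa}+\Delta^2\log\Omega)=o(\Delta)$ to $\eps$. For $K\le|\omega|\le\Omega/2$ and $k\neq0$ we have instead
\[
q_\Delta(\omega)\le C|\Delta\omega|^{1+\kappa},\qquad q_\Delta(\omega+k\Omega)\le C+C\log\Big|\frac{\omega+k\Omega}\omega\Big| .
\]
In the variable $x$ of \eqref{epsint}, these last bounds do not depend on $\Delta$ and are integrable against $dx/x^2$. Dominated convergence proves (i).

(ii) We first show that, for fixed $R\ge1$,
\begin{equation}\label{local}
\|1-\Re\Phi_\Delta\|_{L^2(-R,R)}=o(\Delta).
\end{equation}
Let $Q=\Out[\exp(-q_\Delta\mathbf 1_{[-2R,2R]})]$. By \eqref{alias}, $q_\Delta=o(\Delta)$ uniformly on $[-2R,2R]$, so Lemma \ref{cont}(i) gives $P_1|1-Q|^2=o(\Delta^2)$. By \eqref{outer}, $\Phi_\Delta=Qe^{i\vartheta}$ on $[-R,R]$, where
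\[
\vartheta(\omega)=\frac1{2\pi}\int_{|x|>2R}\frac{\omega\,q_\Delta(x)}{x^2-\omega^2}\,dx,\qquad|\vartheta(\omega)|\le CR\eps .
\]
Since $0\le1-\Re\Phi_\Delta\le|1-Q|+\vartheta^2/2$, we obtain \eqref{local}.

The functions $g$ and $g'$ extend continuously to $[a,\infty)$, and $g'$ is bounded and uniformly continuous there. For $t\ge a$ let $H_t$ be the Fourier transform of $s\mapsto g(t+|s|)$. It is real, it is bounded in $L^2$ uniformly in $t$, and
\[
-\omega^2H_t(\omega)=2g'(t)+2\int_0^\infty g''(t+s)\cos(\omega s)\,ds .
\]
The family $\{g''\mathbf 1_{(t,\infty)}:t\ge a\}$ is relatively compact in $L^1$, so the last integral tends to zero as $|\omega|\to\infty$, uniformly in $t$. Hence
\[
H_t(\omega)=-\frac{2g'(t)}{1+\omega^2}+H_t^*(\omega),
\]
where $\sup_t\|H_t^*\|_2<\infty$ and $\gamma(R):=\sup_t\sup_{|\omega|>R}(1+\omega^2)|H_t^*(\omega)|\to0$ as $R\to\infty$. Now $P_1(1-\Re\Phi_\Delta)=1-e^{-\eps}$, so \eqref{T} gives
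\[
\T g(t)-g(t)=-\frac1{2\pi}\int H_t\,(1-\Re\Phi_\Delta)=g'(t)(1-e^{-\eps})-\frac1{2\pi}\int H_t^*\,(1-\Re\Phi_\Delta).
\]
Because $1-\Re\Phi_\Delta\ge0$, the range $|\omega|>R$ contributes at most $\gamma(R)\eps$ in absolute value to the last term. The range $|\omega|\le R$ contributes $o(\Delta)$ by \eqref{local}. Letting $\Delta\to0$ and then $R\to\infty$, we find that $\T g(t)=g(t)+h_\alpha\Delta g'(t)+o(\Delta)$ uniformly in $t\ge a$. Theorem \ref{rep}(i) and the uniform continuity of $g'$ complete the proof. \hfill$\Box$

\subsection*{The function $\Psi$}

The function $\Psi$ in \eqref{W} is the Fourier transform of an orthonormalized causal fractional B-spline; compare \cite{UB}.

\begin{lem}\label{Psi}
Let $\alpha=2\nu>1$, $s(x)=|2\sin(x/2)|^\alpha\sum_k|x+2\pi k|^{-\alpha}$ and $S=\Out[s]$. Then
\[
\Psi(z)=(1-e^{iz})^\nu(-iz)^{-\nu}/S(z).
\]
On $\R$, the function $\Psi$ is locally absolutely continuous with $\Psi'\in L^2$, satisfies $\Psi(0)=1$ and $|\Psi(x)|\le\min(1,C|x|^{-\nu})$, and vanishes only on $2\pi\Z\setminus\{0\}$. Consequently $\Psi=\tilde\phi_*$ for a causal function $\phi_*$ with $\int(1+x)^2\phi_*(x)^2dx<\infty$ and $\int\phi_*=1$.
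\end{lem}

\begin{proof}
Both sides of the formula are outer and have the same modulus. The function $s$ is even, periodic, positive and $C^1$, with $s(0)=1$. By \eqref{periodic}, $1/S$ is continuous, periodic and zero-free, its derivative is locally in $L^2$, and $S(0)=1$. The other factor is smooth near $0$, where it takes the value $1$. For $|x|\ge1$ it is $O(|x|^{-\nu})$, and its derivative is $O(|x|^{-\nu}(1+|\sin(x/2)|^{\nu-1}))$. Since $\nu>1/2$, the assertions follow from the product rule and Plancherel's theorem.
\end{proof}

In the remaining proofs we write
\[
\Psi_\Delta(\omega)=\Psi(\Delta\omega),\qquad w=|\Psi_\Delta|^2,\qquad u(\omega)=\log(|\omega|^\alpha f(\omega)),\qquad u_\Delta=\log\Pi(we^u).
\]
Then $\Psi_\Delta$ is outer, $\Pi w=1$, and
\begin{equation}\label{ratio}
\log|\Phi_\Delta/\Psi_\Delta|^2=u-u_\Delta .
\end{equation}
We also use the following consequence of summing the maxima of the Poisson kernel over the intervals $I+k\Omega$:
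\begin{equation}\label{cells}
P_yv\le\frac C\Omega\sup_k\int_{I+k\Omega}v\qquad\text{for }v\ge0,\ y\ge\Omega .
\end{equation}

\subsection*{Proof of Theorem \ref{pos}}

We may take $c_0=1$. Then $u$ is locally integrable and is $o(|\omega|^{-\beta})$ at infinity. Put $r=g-g_0$. The main task is to prove that
\begin{equation}\label{bilinear}
\int_\R|\tilde r|\,|\Phi_\Delta-\Psi_\Delta|\to0 .
\end{equation}
We estimate the two factors on the sets $J_y=\{y/2<|\omega|\le y\}$, $y\ge1$, where the kernel of $P_y$ is at least $1/(2\pi y)$.

\emph{The first factor.} We have $\tilde r=\tilde g_0(\Out[m]-1)$ with $m=(1+\omega^2)^\nu f$. The function $m-1-\log m$ is locally integrable and is $o(|\omega|^{-2\beta})$ at infinity. Since $2\beta<1$, Lemma \ref{cont}(i) gives $P_y|\Out[m]-1|^2\le Cy^{-2\beta}$. Therefore
\begin{equation}\label{first}
\|\tilde r\|_{L^2(J_y)}\le Cy^{1/2-\nu-\beta}=Cy^{\beta-1/2}.
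\end{equation}

\emph{The second factor.} Let $v=u-u_\Delta$ and $\delta=\sup_{|\omega|\ge\Omega/2}|u(\omega)|=o(\Omega^{-\beta})$. Since $\Pi w=1$, we have $|u_\Delta|\le|u|+\delta$ on $I$. Hence $|v(\omega+k\Omega)|\le2|u(\omega)|+2\delta$ for $\omega\in I$ and all $k$, and so
\begin{equation}\label{cellbound}
\sup_k\int_{I+k\Omega}\Lambda(v)=o(\Omega^{1-2\beta}).
\end{equation}
Fix $K$ such that $|u|\le1$ outside $(-K,K)$, and let $\Omega\ge2K$. Then $\int_{-K}^K\Lambda(v)\le C$. For $K\le|\omega|\le\Omega/2$, the identity
\[
e^{-v(\omega)}-1=\sum_{k\ne0}w(\omega+k\Omega)\big(e^{u(\omega+k\Omega)-u(\omega)}-1\big)
\]
gives $|v|\le C(1-w)(|u|+\delta)\le C(|\omega|/\Omega)(|u|+\delta)$. Together with \eqref{cellbound}, this shows that
\[
\int_{|\omega|\ge K}\Lambda(v)\,\omega^{-2}\,d\omega=o(\Omega^{-1-2\beta}).
\]
For $y\le\Omega$, bound the Poisson kernel by $1/y$ on $[-K,K]$ and by $y/\omega^2$ elsewhere. For $y\ge\Omega$, use \eqref{cells} and \eqref{cellbound}. We obtain, uniformly in $y\ge1$,
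\begin{equation}\label{second}
P_y\Lambda(v)\le C/y+o(\Omega^{-2\beta})\min(1,y/\Omega).
\end{equation}
Every residue class modulo $\Omega$ meets $[\Omega,2\Omega)$, so $F_\Delta\ge c\,\Omega^{-\alpha}$. Hence $|\Phi_\Delta|$, like $|\Psi_\Delta|$, is at most $C\min(1,(\Omega/|\omega|)^\nu)$.

\emph{Summation.} Lemma \ref{cont}(ii), \eqref{ratio}, \eqref{first} and \eqref{second} now give
\[
\int_{J_y}|\tilde r|\,|\Phi_\Delta-\Psi_\Delta|\le Cy^{\beta-1/2}+o(1)\min\big\{(y/\Omega)^{\beta+1/2},(\Omega/y)^{\nu-\beta}\big\}.
\]
Sum over $y=2^kR$, $k\ge1$, where $R\ge1$. Since $\beta<1/2<\nu$, the integral over $|\omega|>R$ is at most $CR^{\beta-1/2}+o(1)$. On $[-R,R]$ both $\Phi_\Delta$ and $\Psi_\Delta$ tend to $1$ in $L^2$. This proves \eqref{bilinear}.

By Theorem \ref{rep}(i), \eqref{T} and \eqref{bilinear},
\[
g^\Delta(t)=\T g_0(t_\Delta)+\int_0^\infty r(t_\Delta+\Delta x)\phi_*(x)\,dx+o(1).
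\]
The first term tends to $g_0(t)$ by \eqref{H1}. By Lemma \ref{Psi} and the Cauchy--Schwarz inequality, the squared difference between the second term and $r(t)$ is at most
\[
C\int_0^\infty\frac{|r(t_\Delta+\Delta x)-r(t)|^2}{(1+x)^2}\,dx\le CP_\Delta|r(t+\cdot)-r(t)|^2 .
\]
By the hypothesis on $t$ and the continuity of $g_0$, the origin is a Lebesgue point of $|r(t+\cdot)-r(t)|^2$ with value zero. This Poisson integral therefore tends to zero. \hfill$\Box$

\subsection*{Proof of Theorem \ref{neg}}

We use van der Corput's lemma (\cite{St}, Chapter VIII, \S1.2) in the following form. Let $A$ be absolutely continuous on a compact interval and vanish at an endpoint. If $\varphi'$ is monotone with $|\varphi'|\ge\mu$, or if $|\varphi''|\ge\mu^2$, then $|\int Ae^{i\varphi}|\le C\mu^{-1}\int|A'|$.

Fix $\chi\in C^\infty(\R)$ with $0\le\chi\le1$ which is positive exactly on $(1/2,3/2)$. In this proof $C$ and $c$ depend only on $\alpha$ and $\chi$. In particular they do not depend on the number $\delta\in(0,\rho/2]$, which is specified at the end.

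\medskip
\emph{Step 1: the kernel.} Let $(\tau_n)$ be a sequence of positive rationals in which each positive rational occurs infinitely often. For numbers $N_n\ge1$ to be chosen, put
\[
T_n=n+\frac1\rho+2\tau_n,\qquad\delta_n=\delta N_n^{-b},\qquad\vartheta_n=\frac{1+1/\tau_n}{N_n},\qquad\varphi_n(\omega)=T_n\omega+\frac{\tau_n\omega^2}{2N_n}.
\]
With $\chi_1(x)=(-ix)^{-\nu}\chi(x)$, define $r_n\in C_c^\infty(T_n,\infty)$ by
\[
r_n(T_n+\tau_nx)=2\Re\Big\{\frac{\delta_nN_n^{1/2-\nu}e^{i\pi/4}}{\sqrt{2\pi\tau_n}}\,\chi_1(x)\,e^{-iN_n\tau_nx^2/2}\Big\}.
\]
Completing the square shows that the Fourier transform, in the variable $t=T_n+\tau_nx$, of the expression in braces is $\delta_nN_n^{-\nu}e^{i\varphi_n(\omega)}\chi_{1,n}(\omega/N_n)$, where
\[
\tilde\chi_{1,n}(\xi)=e^{i\xi^2/(2N_n\tau_n)}\tilde\chi_1(\xi).
\]
If $\vartheta_n\le1$, then $\tilde\chi_{1,n}-\tilde\chi_1$ and its first three derivatives have $L^1$ norm at most $C\vartheta_n$. Hence $|\chi_{1,n}(x)-\chi_1(x)|\le C\vartheta_n(1+|x|)^{-3}$. Define $U_n=\tilde r_n/\tilde g_0$ and
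\[
V_n(\omega)=\delta_n\chi(\omega/N_n)e^{i\varphi_n(\omega)}\quad(\omega\ge0),\qquad V_n(-\omega)=\overline{V_n(\omega)} .
\]
It follows that, with $C_0=C_0(\alpha,\chi)\ge1$,
\begin{equation}\label{UV}
|U_n(\omega)-V_n(\omega)|\le C_0\delta_n\vartheta_n(1+|\omega|/N_n)^{-2}.
\end{equation}

Choose $N_n$ inductively, so large that $N_n\ge4N_{n-1}$, $C_0\vartheta_n\le2^{-n}$ and $|r_n|\le2^{-n}\rho g_0$ for all $\delta\le1$, and so that, as $n\to\infty$,
\begin{equation}\label{growth}
\sum_{m<n}N_m=o\big(\min\{N_n^{1/2},N_n^{1-4b}\}\big),\qquad
\sum_{m>n}\Big\{\Big(\frac{N_n}{N_m}\Big)^{\nu-1/2}+\vartheta_m\Big\}=o(1/N_n).
\end{equation}
This is possible because $\nu>1/2$ and $4b<1$. Set
\[
g=g_0+\sum_{n\ge1}r_n .
\]
The sum is locally finite, so $g\in C^\infty(0,\infty)$, and (i) holds. The $V_n$ have disjoint supports, so \eqref{UV} gives $\sum_n|U_n(\omega)|\le\min(2\delta,C|\omega|^{-b})$ on $\R$. Each $U_n$ is bounded and analytic in the upper half-plane, and $\sum r_n$ converges in $L^1$. By the maximum principle, $\tilde g/\tilde g_0-1=\sum U_n$ is bounded by $2\delta\le\rho$ on the closed half-plane. This proves (ii). Moreover $\log(\tilde g/\tilde g_0)$ is bounded, analytic, and real on the imaginary axis. Thus $\tilde g/\tilde g_0$ is outer and $g$ is minimum phase.

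\medskip
\emph{Step 2: reduction to one chirp.} Let $\theta\in(0,1/8)$ be a constant depending only on $\alpha$, to be fixed in Step 4. Given $t>0$, choose a rational $\tau$ with $t/\tau\in[1-2\theta,1-\theta]$. Let $n\to\infty$ through the indices with $\tau_n=\tau$, and drop the index from $N_n,T_n,\varphi_n,U_n,V_n$. We consider only those $\Delta$ for which
\begin{equation}\label{window}
Nt/\tau\le\Omega\le Nt/\tau+4\pi/T .
\end{equation}
All estimates below hold for large $n$, uniformly in such $\Omega$. In particular $\lambda:=\Omega/N\in[1-2\theta,1-\theta/2]$.

Since $1/4\le f/|\tilde g_0|^2\le9/4$, the ratio $(F_\Delta-f)/f$ is at most nine times the corresponding ratio for $g_0$. As $\log(1+9x)\le9\log(1+x)$, Theorem \ref{bias}(i) applied to $g_0$ gives $\eps=O(\Delta)$. By \eqref{UV} and Plancherel's theorem,
\[
\|r_m\|_{(0)}\le CN_m,\qquad\|r_m\|_2\le C(N_m^{1/2-\nu}+\vartheta_m).
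\]
The function $h=g_0+\sum_{m<n}r_m$ satisfies $h(t)=g(t)$ and, by \eqref{growth}, $\|h\|_{(t/2)}=o(N^{1/2})$. So \eqref{H1} and the bound $|h(t)-h(t_\Delta)|\le\sqrt\Delta\,\|h\|_{(t/2)}$ give $\T h(t_\Delta)=g(t)+o(1)$. Also
\[
\sum_{m>n}|\T r_m(t_\Delta)|\le\Delta^{-1/2}\sum_{m>n}\|r_m\|_2=o(1).
\]
Finally, $\tilde r_n-(-i\omega)^{-\nu}V$ has $L^1$ norm $O(\vartheta_nN^{1-\nu})=o(1)$. Theorem \ref{rep}(i) and \eqref{T} therefore give
\begin{equation}\label{onechirp}
g^\Delta(t)-g(t)=\frac1\pi\Re\int_{N/2}^{3N/2}(-i\omega)^{-\nu}V(\omega)e^{-it_\Delta\omega}\,\overline{\Phi_\Delta(\omega)}\,d\omega+o(1).
\end{equation}

\medskip
\emph{Step 3: expansion of $\Phi_\Delta$.} Let $M=\Pi(wV)$, so that $|M|\le\delta_n$. We claim that
\begin{equation}\label{expansion}
P_N\big|\Phi_\Delta-\Psi_\Delta(1+V-M)\big|^2\le C\delta_n^4 .
\end{equation}
The coefficient of $e^{ij\Delta\omega}$ in the Fourier series of $M$ is the real number
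\[
m_j=\frac{2\delta_n}\Omega\,\Re\int_{N/2}^{3N/2}w(\omega)\chi(\omega/N)e^{i(\varphi(\omega)-j\Delta\omega)}\,d\omega .
\]
For $j\le0$ the derivative of the phase is increasing and at least $1+|j|\Delta$, and the amplitude has total variation at most $C$ by Lemma \ref{Psi}. Hence $|m_j|\le C\delta_n\Delta/(1+|j|\Delta)$. Write $M=M_++M_-$, where $M_-$ collects the terms with $j\le0$. Parseval's identity and \eqref{cells} give
\begin{equation}\label{Mminus}
P_N|M_-|^2\le C\delta_n^2\Delta=o(\delta_n^4).
\end{equation}
By \eqref{periodic}, $e^{-M_+}$ is outer. So is $1+U$, by the argument in Step 1. Hence $B:=\Psi_\Delta(1+U)e^{-M_+}$ is outer.

Write $u=\log|1+U|^2+E$. Then $E\le\log9$ and $|E|\le\log(1+\omega^{-2})+C\sum_{m\ne n}|U_m|$. By \eqref{UV} and \eqref{growth},
\begin{equation}\label{E}
\frac1N\int_\R\frac{|E(\omega)|\,d\omega}{(1+|\omega|/N)^{\alpha}}\le\frac CN\Big(1+\sum_{m<n}N_m\Big)+C\sum_{m>n}\Big\{\Big(\frac N{N_m}\Big)^{\alpha-1}+\vartheta_m\Big\}=o(\delta_n^4).
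\end{equation}
Since $\alpha\le2$, this implies $P_N|E|=o(\delta_n^4)$.

Next write $u_\Delta=\log\Pi(w|1+U|^2)+E_\Delta$. Then $E_\Delta(\omega)=\log\sum_kp_ke^{E(\omega+k\Omega)}$ with probability weights $p_k\le9w(\omega+k\Omega)$. Jensen's inequality bounds this from below by $\sum_kp_kE(\omega+k\Omega)$, and the inequality $\log x\le x-1$ bounds it from above by $\sum_kp_k(e^{E(\omega+k\Omega)}-1)$. As $E\le\log9$, we get $|E_\Delta|\le C\,\Pi(w|E|)$. Since $w\le C(1+|\omega|/N)^{-\alpha}$, \eqref{cells} and \eqref{E} give $P_N|E_\Delta|=o(\delta_n^4)$.

For large $n$ we have $|U-V|\le\delta_n^2$, and hence $|\log\Pi(w|1+U|^2)-2\Re M|\le C\delta_n^2$. By \eqref{ratio}, the function $v=\log|\Phi_\Delta/B|^2$ therefore satisfies
\[
|v|\le|E|+|E_\Delta|+2|M_-|+C\delta_n^2,\qquad\text{so that}\quad P_N\Lambda(v)\le C\delta_n^4 .
\]
Because $\max(|\Phi_\Delta|,|B|)\le1+|\Phi_\Delta-B|$, Lemma \ref{cont}(ii) yields
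\[
P_N\min(1,|\Phi_\Delta-B|^2)\le C\delta_n^4 .
\]
Put $B_1=\Psi_\Delta(1+V-M)$. From $B=\Psi_\Delta(1+U)e^{-M}e^{M_-}$ we get $\min(1,|B-B_1|)\le C(|M_-|+\delta_n^2)$. Since $|\Phi_\Delta-B_1|\le3$, the last two estimates and \eqref{Mminus} prove \eqref{expansion}.

\medskip
\emph{Step 4: the false peak.} By \eqref{expansion} and the Cauchy--Schwarz inequality, replacing $\Phi_\Delta$ by $B_1$ in \eqref{onechirp} causes an error of at most $C\delta_n^3N^{1-\nu}$. The integral then becomes
\[
\int_{N/2}^{3N/2}(-i\omega)^{-\nu}\,\overline{\Psi_\Delta(\omega)}\,V(\omega)e^{-it_\Delta\omega}\Big[1+\overline{V(\omega)}-\sum_{|k|\le4}(w\overline V)(\omega+k\Omega)\Big]d\omega .
\]
Split each term of the sum according to the sign of $\omega+k\Omega$. We obtain boundedly many oscillatory integrals, whose amplitudes have total variation $O(N^{-\nu})$ by Lemma \ref{Psi}. With one exception, their phases are of the following kinds.
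\begin{itemize}
\item For the term $1$, the phase $\varphi(\omega)-t_\Delta\omega$ has second derivative $\tau/N$.
\item For the term $\overline V$ and the terms with $k\ge0$, the phase is linear with slope at most $-t_\Delta\le-t/2$.
\item Where $\omega+k\Omega<0$, the phase $\varphi(\omega)+\varphi(-\omega-k\Omega)-t_\Delta\omega$ has second derivative $2\tau/N$.
\end{itemize}
By van der Corput's lemma, all these integrals are $O(N^{1/2-\nu})=o(1)$. Since $2\Omega>N$, the only remaining term is that with $k=-1$ and $\omega>\Omega$. Its phase $\varphi(\omega)-\varphi(\omega-\Omega)-t_\Delta\omega$ is linear. Substituting $\omega=Nx$, we find that it contributes
\begin{equation}\label{peak}
-\frac{\delta_n^2N^{1-\nu}}\pi\,\Re\Big\{e^{i\Theta}\int_{1/2+\lambda}^{3/2}D(x,\lambda)\,e^{i\xi(x-3/2)}\chi(x)\chi(x-\lambda)\,dx\Big\}
\end{equation}
to \eqref{onechirp}, where
\[
D(x,\lambda)=(-ix)^{-\nu}\,\overline{\Psi(2\pi x/\lambda)}\,W(2\pi x/\lambda-2\pi),
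\]
\[
\Theta=\varphi(3N/2)-\varphi(3N/2-\Omega)-3Nt_\Delta/2,\qquad\xi=\tau\Omega-Nt_\Delta .
\]
By \eqref{window}, $0\le\xi\le4\pi\tau/T+N\Delta\le5\pi$.

By Lemma \ref{Psi}, $D$ is continuous and $D_0:=D(3/2,1)\ne0$. We fix $\theta$ so small that
\[
\Re\big\{D(x,\lambda)e^{i\xi(x-3/2)}/D_0\big\}\ge\tfrac12
\quad\text{whenever }|x-\tfrac32|\le2\theta,\ |\lambda-1|\le2\theta,\ 0\le\xi\le5\pi .
\]
For $\lambda\in[1-2\theta,1-\theta/2]$ we also have $\int\chi(x)\chi(x-\lambda)\,dx\ge c$. Hence, if $e^{i\Theta}D_0=\mp|D_0|$, the quantity \eqref{peak} has sign $\pm$ and absolute value at least $c\,\delta_n^2N^{1-\nu}$.

Both of these values of $e^{i\Theta}D_0$ occur in the range \eqref{window}. Indeed, $2t/T<1$, so $j=\lfloor t\Omega/2\pi\rfloor$ jumps at most once in that range and is constant on a subinterval of length $2\pi/T$. On that subinterval $t_\Delta=2\pi j/\Omega$, and
\[
\frac{d\Theta}{d\Omega}=\varphi'(3N/2-\Omega)+\frac{3\pi Nj}{\Omega^2}>T .
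\]
Thus $e^{i\Theta}$ covers the unit circle.

Finally, $\delta_n\le\delta$ and $\delta_n^2N^{1-\nu}=\delta^2N^{2(\beta-b)}$. For each sign and each large $n$ with $\tau_n=\tau$, we have therefore found $\Delta$ with $2\pi\le N\Delta\le3\pi$ and
\[
\pm\big(g^\Delta(t)-g(t)\big)\ge(c-C\delta)\,\delta^2N^{2(\beta-b)}-o(1).
\]
Neither $c$ nor $C$ depends on $t$ or $\delta$. The choice $\delta=\min\{\rho/2,\,c/(2C)\}$ thus proves (iii) for all $t>0$ simultaneously. \hfill$\Box$

\end{document}
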